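# Homomorphism thresholds beyond clique fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Rong and Shangguan proved that clique fans of chromatic number $r$ have homomorphism threshold $(2r-5)/(2r-3)$. We extend this theorem to general petals, to general patterns of gluing cliques, and to large graphs of bounded Turán excess. For $r=3$ we prove a converse, which disproves a conjecture of Gishboliner, Huang and Liu on $K_{1,s,t}$. We also determine the thresholds of even wheels, of cones over paths with four or at least six vertices, and of a sequence of graphs whose thresholds decrease to $1/3$.

## 1. Introduction

We write $|G|$ for the order of $G$, $\vee$ for join, $\cup$ for disjoint union, and $kB$ for $k$ disjoint copies of $B$. The graph $K_j[t]$ is complete $j$-partite with parts of size $t$, and $P_\ell$ is the path on $\ell$ vertices. A vertex is *critical* if deleting it lowers the chromatic number. Put
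$$\theta_r=\frac{2r-5}{2r-3}.$$

The *homomorphism threshold* $\delta_{\rm hom}(H)$ is the infimum of those $\alpha$ for which there is a finite $H$-free graph $L$ such that every $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ has a homomorphism to $L$. It is at least the chromatic threshold $\delta_\chi(H)$, which is known for every $H$ [1].

### Previous results

See [10] for a recent survey.

* Łuczak [12] for $r=3$, and Goddard and Lyle [9] in general, proved $\delta_{\rm hom}(K_r)=\delta_\chi(K_r)=\theta_r$.
* Huang, Rong and Shangguan [11] proved $\delta_{\rm hom}(T^s_{r,k})=\theta_r$ for the *clique fans* $T^s_{r,k}=K_s\vee kK_{r-s}$. They asked which graphs have threshold $\theta_r$.
* Gishboliner, Huang and Liu [8] proved, for $s\le t$, that
$$\delta_{\rm hom}(K_{1,s,t})\ge\max\Big\{\frac13,\ \frac{s}{1+s+t}\Big\}.\tag{1}$$
They proved equality when $(t-s+1)^2\le s$ and $3s\ge 2t+2$, which gives values in $[2/5,1/2)$. They conjectured that equality always holds [8, Conjecture 1.2]. They also showed that the thresholds of $r$-chromatic graphs accumulate at $(r-2)/(r-1)$.

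### New results

**Theorem 1.** Let $r\ge3$ and let $H$ be a connected graph containing $K_r$. Then $\delta_{\rm hom}(H)=\theta_r$ in each of the following cases.

**(a)** $H=K_1\vee(B_1\cup\dots\cup B_k)$, where each $B_i$ has chromatic number $r-1$ and has a critical vertex, and at least one of the following holds:

* (i) all $B_i$ have the same order;
* (ii) $|H|>rk$;
* (iii) $r\ge 11$.

**(b)** $H$ is a union of (overlapping) copies of $K_r$, the vertices lying in more than one copy induce a $p$-colourable graph, and $r\ge 2p+3$.

**(c)** For some integer $k\ge1$ we have $\mathrm{ex}(n,H)<\mathrm{ex}(n,K_r)+k$ for all large $n$, and $|H|>(r+1)(4k-3)$.

Case (a)(i) contains the theorem of [11]. For $s=1$ take every $B_i=K_{r-1}$, and for $s\ge2$ take the single petal $K_{s-1}\vee kK_{r-s}$.

Case (a)(iii) covers every connected graph of clique number at least $11$ with no induced $P_4$ or $C_4$. Indeed, such a graph is perfect and each of its connected induced subgraphs has a dominating vertex. After deleting a dominating vertex, components of smaller chromatic number can be absorbed into $B_1$.

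Case (b) covers the *edge blow-up* of every connected graph $F$ with $r\ge2\chi(F)+3$. This is the graph obtained by extending each edge of $F$ to its own $K_r$. The fan $T^1_{r,k}$ is the edge blow-up of a star.

Our second theorem is a converse to (a) for $r=3$. A *star forest* is a graph whose components are stars or single vertices.

**Theorem 2.** Let $B$ be a bipartite graph that is connected or is a forest. If $B$ is not a star forest, then $\delta_{\rm hom}(K_1\vee B)>1/3$.

Theorems 1 and 2 have the following consequences, where $B$ and $T$ have at least one edge.

* For connected bipartite $B$, we have $\delta_{\rm hom}(K_1\vee B)=1/3$ if and only if $B$ is a star.
* For a tree $T$ and $k\ge1$, we have $\delta_{\rm hom}(K_1\vee kT)=1/3$ if and only if $T$ is a star.
* **The conjecture of [8] is false for every $s\ge2$ and $t\ge2s-1$**, since the right side of (1) is then $1/3$.

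**Theorem 3.**

(a) For every $k\ge2$,
$$\delta_{\rm hom}\big(K_1\vee(K_{1,k}\cup(k-1)K_2)\big)=\frac{k+1}{3k+2}.$$

(b) If $B$ is $P_4$, or $P_\ell$ with $\ell\ge6$, or an even cycle of length at least $6$, then $\delta_{\rm hom}(K_1\vee B)=2/5$.

The graph in Theorem 3(a) has exactly $3k$ vertices. So for $r=3$, condition (ii) of Theorem 1(a) is sharp for every $k\ge2$. To our knowledge these are the first exact thresholds strictly between $1/3$ and $2/5$.

Theorem 2 rests on a colouring result. Call a vertex set *sparse* if it induces a subgraph of maximum degree at most $1$.

**Theorem 4.** For every $N$ there is a triangle-free graph $D$ with $\chi(D)\ge N$, and a random sparse set in $D$ that contains each vertex with probability greater than $1/2$.

As in [11], we use the heavy edges of Fox and Wigderson [7]. The target $K_{|H|-1}$ and the random links of Lemma 10 are used in [8]. Theorem 4 combines Tutte's construction [3] with a sharp-threshold argument. The use of influences on Kneser-type graphs goes back to Dinur and Safra [4].

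## 2. Tools

If $K_r\subseteq H$, then $\delta_{\rm hom}(H)\ge\delta_\chi(K_r)=\theta_r$. So Theorem 1 needs only upper bounds.

Let $H$ be connected. To prove $\delta_{\rm hom}(H)\le\theta$, it suffices to show, for each small $\varepsilon>0$, that all sufficiently large $H$-free graphs with $\delta(G)\ge(\theta+\varepsilon)|G|$ map to $H$-free graphs of bounded order. The disjoint union of all $H$-free graphs up to a suitable order is then a single target. In particular, it suffices to show that $\chi(G)<|H|$.

The *Andrásfai graph* $\Gamma_i$, for $i\ge1$, has vertex set $\mathbb Z_{3i-1}$, with $u\sim v$ when $u-v\in\{i,\dots,2i-1\}$. It is triangle-free and $i$-regular, and has independence number $i$. The sets
$$V_1=\{0,\dots,i-1\},\quad V_2=\{i,\dots,2i-1\},\quad V_3=\{2i,\dots,3i-2\}$$
are independent.

For $i\ge2$, add vertices $a_1,a_2,a_3,b_1,b_2,b_3,x,y$. Join $a_j$ and $b_j$ to $V_j$, and add the edges $a_jb_l$ for $j\ne l$, all edges $xa_j$ and $yb_j$, and the edge $xy$. This graph, and those obtained from it by deleting one or both of $y$ and $2i-1$, are the *Vega graphs*. They are triangle-free.

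**Theorem A** (Brandt–Thomassé [2], see also [13]; Goddard–Lyle [9] for $r\ge4$). Every maximal $K_r$-free graph on $n$ vertices with minimum degree greater than $\theta_rn$ is a blow-up of $K_{r-3}\vee Q$, where $Q$ is an Andrásfai or Vega graph. In particular, it is $(r+1)$-colourable.

**Theorem B** (Fox–Wigderson [7]; see also [11, Remark 2.4]). For $r\ge3$ and $\varepsilon>0$ there is $\alpha>0$ with the following property. If $n=|G|$ is large and $\delta(G)\ge(\theta_r+\varepsilon)n$, then every $K_r$ in $G$ has an edge lying in at least $\alpha n^{r-2}$ copies of $K_r$.

We call an edge lying in that many copies *heavy*.

**Theorem C** (Erdős [5]). Fix $j$, $t$ and $\alpha>0$. For large $n$, every subset of $[n]^j$ of size at least $\alpha n^j$ contains a product of $j$ pairwise disjoint $t$-sets.

**Theorem D** (Folkman [6]). Every graph $G$ satisfies
$$\chi(G)\le\max_{\emptyset\ne Y\subseteq V(G)}\big(|Y|-2\alpha(G[Y])+2\big),$$
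where $\alpha(\cdot)$ is the independence number.

Let $\chi_k(Q)$ be the least number of colours needed to give each vertex of $Q$ a set of $k$ colours, with adjacent vertices receiving disjoint sets. Clearly $\chi_{k+l}\le\chi_k+\chi_l$.

**Lemma 5.** For each Andrásfai or Vega graph $Q$ there is a positive integer $d=d(Q)$, equal to $1$ only for $Q=K_2$, such that:

1. $|Q|\le3d-1$, and every $n$-vertex blow-up of $Q$ has minimum degree at most $dn/(3d-1)$;
2. $\chi_k(Q)\le3k$ for all $k\ge2$;
3. $\chi_k(Q)\le3k-1$ for all $k\ge d$;
4. $V(Q)$ is covered by at most four neighbourhoods.

*Proof.* As observed in [2], $Q$ has positive integer weights, of total $3d-1$, for which every neighbourhood has weight $d$. For $\Gamma_i$ use unit weights and $d=i$.

For the full Vega graph take $d=9i-6$. Put weight $1$ on $x,y,0,2i-1$, weight $3i-2$ on $a_1,a_2,b_1,b_2$, weight $3i-3$ on $a_3,b_3$, and weight $3$ elsewhere. Each deletion lowers $d$ by one, as follows.

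* To delete $y$, add $1$ at $x$ and subtract $1$ at $y,b_1,b_2,b_3$.
* To delete $2i-1$, add $1$ at $0$ and subtract $1$ at $2i-1,\ i-1,\ a_2,\ b_2$.

In a blow-up, the weighted sum of the degrees of one vertex from each class is $dn$. This proves 1.

Andrásfai graphs are $3$-colourable. So for 2 it suffices to treat Vega graphs with $k=2,3$. For $k=2$ use
$$V_j:\{j,j'\},\quad a_j:\{1,2,3\}\setminus\{j\},\quad b_j:\{1',2',3'\}\setminus\{j'\},\quad x:\{1',2'\},\quad y:\{1,2\}.$$
For $k=3$, add $j''$ on $V_j$, add $(j+1)''$ at $a_j$ and $b_j$ (indices modulo $3$), add $3'$ at $x$, and add $3$ at $y$.

For 3, consider nonnegative integer weights of total $w$ for which every neighbourhood has weight at least $k$. Using each $N(q)$ as a colour class as many times as the weight of $q$ gives $\chi_k\le w$. Thus $\chi_d\le3d-1$. Subadditivity now gives 3, unless $Q$ is a Vega graph and $k=d+1$.

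In that case, if $y\notin Q$, restrict the colouring of the Vega graph $Q+y$, whose parameter is $d+1$. If $y\in Q$, add $1$ to the weights of $a_1,a_2,a_3,x$ and subtract $1$ at $y$. The total rises by $3$ and every neighbourhood gains at least $1$.

For 4, use the neighbourhoods of $0,i,2i$ in $\Gamma_i$, and those of $a_1,a_2,a_3,x$ in a Vega graph. ∎

## 3. The structure of dense $H$-free graphs

In Sections 3 and 4, fix $H$, $r$ and $0<\varepsilon<1/(2r)$, and put $h=|H|$. Let $G$ be an $H$-free graph of large order $n$ with $\delta(G)\ge(\theta_r+\varepsilon)n$. Implicit constants do not depend on $G$ or $n$. Put
$$m=\frac{n}{2r-3}.$$
Every vertex has at most $2m-\varepsilon n$ non-neighbours, counting itself.

Write $N(S)$ for the common neighbourhood of $S$. A set $S$ of bounded size is *$j$-rich* if $N(S)$ contains $\Omega(n^j)$ copies of $K_j$.

**Lemma 6.** Fix $1\le j\le r-2$, positive integers $t,k$, and $\alpha>0$.

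1. A $j$-rich set $S$ extends to a copy of $(G[S]\cup tK_1)\vee K_j[t]$ whose new vertices avoid any prescribed bounded set.
2. Suppose each of $\lceil k/\alpha\rceil$ bounded sets has at least $\alpha n^j$ copies of $K_j$ in its common neighbourhood. Then the union of some $k$ of them is $j$-rich.

*Proof.* Each $K_j$ has at least $n-2(r-2)m=m$ common neighbours. For 1, apply Theorem C to the tuples formed by a $K_j$ in $N(S)$ and one of its common neighbours, after discarding tuples that meet $S$ or the prescribed set.

For 2, there are at least $kn^j$ incidences between the sets and the cliques. Cliques incident with fewer than $k$ sets account for at most $(k-1)n^j$ of them. So $\Omega(n^j)$ cliques are incident with at least $k$ sets, and the pigeonhole principle applies. ∎

**Lemma 7.** Let $b\in\{1,2\}$ and $j\ge1$, and let $|Z|\ge(2j-2+b)m-1$. Let $Y$ be a nonempty bounded set, each of whose vertices has at most $(bm-\varepsilon n)/2$ non-neighbours in $Z$. Then for some $Y'\subseteq Y$ with $|Y'|>|Y|/2$, the set $N(Y')\cap Z$ contains $\Omega(n^j)$ copies of $K_j$.

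*Proof.* Let $f(z)$ count the non-neighbours of $z$ in $Y$. List $Z$ in increasing order of $f$. Cut the list into consecutive blocks $Z_1,\dots,Z_j$, the first $j-1$ of size $\lfloor2m\rfloor$.

Choose a clique $z_1,\dots,z_j$ greedily. Take $z_i$ from $Z_1\cup\dots\cup Z_{i-1}$ or from the first $\lceil\varepsilon n/2\rceil$ vertices of $Z_i$. Each earlier vertex excludes at most $\lfloor 2m\rfloor$ candidates, so there are at least $\varepsilon n/2$ choices at each step.

More than $bm-\varepsilon n$ vertices $z\in Z_i$ satisfy $f(z)\ge f(z_i)$. Since $\sum_{z\in Z}f(z)\le|Y|(bm-\varepsilon n)/2$, we get $\sum_if(z_i)<|Y|/2$. Each of these $\Omega(n^j)$ cliques is therefore complete to more than half of $Y$. Apply the pigeonhole principle. ∎

**Lemma 8.** Suppose $\chi(H)=r$ and $H$ has a critical vertex. There is a maximal $K_r$-free graph $G^+$ on $V(G)$ such that the graph $J$ with edge set $E(G)\setminus E(G^+)$ has the following properties.

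1. $\Delta(J)=O(1)$, and $G^+$ is a blow-up of $K_{r-3}\vee Q$ for an Andrásfai or Vega graph $Q$ of bounded order. We write $A_1,\dots,A_{r-3}$ for the classes of $K_{r-3}$, and $W$ for the set of remaining vertices.
2. Every edge of $J$ has at least $n-3m+\varepsilon n$ common neighbours in $G$. Hence every clique of $G$ that has at most $r-1$ vertices and contains an edge of $J$ has at least $\varepsilon n$ common neighbours.
3. If $\Delta(J)<k$, then $\chi(G[A_i])\le k$ for each $i$, and $\chi(G[W])\le\chi_k(Q)$.
4. $V(G)$ is covered by at most $r+1$ independent sets of $G^+$, each of size at least $m$.

*Proof.* We have $H\subseteq K_{1,h}\vee K_{r-2}[h]$. By Lemma 6, every vertex therefore lies in $O(1)$ heavy edges. Deleting the heavy edges leaves a $K_r$-free graph, by Theorem B. Extend it to a maximal $K_r$-free graph $G^+$.

Then $\Delta(J)=O(1)$, and each vertex has at most $2m-\varepsilon n/2$ non-neighbours in $G^+$. So Theorem A applies. Each $|A_i|<2m$, so $|W|\ge3m$ and $\delta(G^+[W])\ge(1/3+\varepsilon/2)|W|$. Lemma 5(1) bounds $|Q|$, which proves 1.

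In $G^+$, the common neighbourhood of any $K_{r-2}$ is an independent set of size at least $m$. Each $A_i$ is such a set, and so is the blow-up of each neighbourhood of $Q$. Thus Lemma 5(4) gives 4.

Let $uv\in E(J)$. By maximality of $G^+$, the vertices $u,v$ both lie in the $G^+$-common neighbourhood of some $K_{r-2}$. So they have at least $m-O(1)$ common non-neighbours in $G$. The union of their non-neighbourhoods has size at most
$$2(2m-\varepsilon n)-m+O(1)\le3m-\varepsilon n.$$
A further $r-3$ vertices exclude at most $2(r-3)m=n-3m$ more. This proves 2.

For 3, note that $G[A_i]\subseteq J$, so it is $k$-colourable. Give each vertex of $W$ the list of $k$ colours assigned to its class in an optimal $k$-fold colouring of $Q$. Colour $J[W]$ greedily from these lists. The ends of each edge of $G^+[W]$ have disjoint lists, so this properly colours $G[W]$. ∎

## 4. Proof of Theorem 1

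### Part (a)

The apex of $H$ is critical, so Lemma 8 applies. By Lemma 8(2), each edge of $J$ is $(r-2)$-rich.

Suppose $vu_1,\dots,vu_k$ are distinct edges of $J$. Map the apex to $v$ and a critical vertex of $B_i$ to $u_i$. The rest of each $B_i$ is $(r-2)$-colourable, so Lemma 6(1) completes a copy of $H$. Hence
$$\Delta(J)\le k-1.\tag{2}$$

If $k=1$, then $G$ maps to the bounded $K_r$-free graph $K_{r-3}\vee Q$, and we are done. Assume $k\ge2$. Lemmas 8(3) and 5(2) give $\chi(G)\le rk$. This proves **case (ii)**.

**Case (i).** If the common order of the $B_i$ is at least $r$, then (ii) holds. Otherwise $H=K_1\vee kK_{r-1}$. This is the main case of [11], and we give a short proof.

For no vertex $c$ can $G$ contain $k$ cliques, each of order at most $3$ and containing an edge of $J$, that pairwise intersect exactly in $c$. Such cliques would extend greedily to a copy of $H$, by Lemma 8(2).

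Each edge of $J$ has at least $\varepsilon n$ common neighbours, so by averaging, $J$ has matching number less than $k/\varepsilon$. With (2), this shows that the set $U$ of non-isolated vertices of $J$ is bounded.

Identify two vertices outside $U$ when they lie in the same class of $G^+$ and have the same $G$-neighbours in $U$. This maps $G$ homomorphically onto a bounded graph $L$.

Suppose $H\subseteq L$. Choose a representative in $G$ for each vertex of the copy, and let $c$ represent the apex. Between representatives, an edge of $L$ meeting $U$ gives an edge of $G$, and any other edge gives an edge of $G^+$. Since $G^+$ is $K_r$-free, each of the $k$ copies of $K_r$ contains an edge $e$ of $J$. The $k$ sets $e\cup\{c\}$ are cliques of $G$ of the kind just excluded. So $L$ is $H$-free.

**Case (iii).** Let $r\ge11$ and suppose $\chi(G)\ge|H|$. Write
$$|B_i|=r-1+x_i,\qquad y_i=\lfloor x_i/(r-2)\rfloor,\qquad x=\sum_i x_i,\qquad y=\sum_i y_i\le x/9.$$
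Then $|H|=(r-1)k+x+1$. Delete a critical vertex of $B_i$ and take a smallest class in an $(r-2)$-colouring of the rest. This shows that
$$B_i\subseteq K_{1,y_i+1}\vee K_{r-3}[h].\tag{3}$$

If $Q=K_2$, then Lemma 8(3) gives $\chi(G)\le(r-1)k$, a contradiction. So $d(Q)\ge2$, and some vertex has at least $3|W|/5$ non-neighbours in $G^+$. Hence $|W|<10m/3$, and
$$|A_1|>n-10m/3-2(r-4)m=5m/3.$$
Each vertex of $A_1$ therefore has at most $(m-\varepsilon n)/2$ non-neighbours in $G$ outside $A_1$.

We have $\chi(G-A_1)\le(r-4)k+3k$, so $\chi(G[A_1])\ge x+1$. Thus $J[A_1]$ has a nonempty subgraph $F$ of minimum degree at least $x$.

Let $M$ be a maximum matching of $J$. Since $\chi(G)\le2|M|+r+1$,
$$2|M|\ge(r-1)(k-1)+x-1\ge3k+9y.$$

By Lemma 8(2), the neighbourhood of a random vertex fails to contain a given edge of $J$ with probability at most $3/19$. Since $6/19<1/3$, some neighbourhood $N(c)$ contains at least two thirds of the edges of $F$ and at least two thirds of the edges of $M$.

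So $N(c)$ contains at least $3y|F|$ edges of $F$. If $y\ge1$, these contain a subgraph of minimum degree at least $3y$. In it, choose disjoint stars $K_{1,2y_i}$, one for each $i$ with $y_i\ge1$. They use at most $3y$ vertices. Also $N(c)$ contains at least $k+3y$ edges of $M$, so we can choose a further disjoint edge of $M$ for each $i$ with $y_i=0$.

Each chosen edge of $M$, together with $c$, is $(r-3)$-rich by Lemma 8(2). For a chosen star with centre $u$ and leaf set $Y$, put $Z=N(\{c,u\})\setminus A_1$. Then $|Z|\ge(2r-7)m$, because $u$ has $O(1)$ neighbours in $A_1$. Lemma 7, with $b=1$ and $j=r-3$, gives $y_i+1$ leaves that form an $(r-3)$-rich set together with $c$ and $u$.

By (3) and Lemma 6(1), $N(c)$ contains disjoint copies of $B_1,\dots,B_k$. This is a contradiction. ∎

### Part (b)

Let $H$ be a union of $k$ copies of $K_r$. If $k\le2$, then $H$ is a clique fan and (a) applies. So assume $k\ge3$, and hence $p\ge1$.

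Extend a $p$-colouring of the shared vertices so that each of the $k$ cliques has exactly $p$ coloured vertices. This shows that
$$H\subseteq K_p[h]\vee kK_{r-p},\qquad |H|\ge k(r-p)+p.$$
Put
$$\rho_j=\frac{2j-6}{2j-3},\qquad\pi=\prod_{j=r-p+1}^r\rho_j,\qquad\nu=\Big\lceil\frac{k-1}{\pi}\Big\rceil.$$
Regard every bounded set as $0$-rich.

**Claim.** Let $0\le i<p$ and $j=r-i$. If an $i$-rich set contains $\ell\ge1$ disjoint copies of $K_j$, then some $(i+1)$-rich set contains more than $\rho_j\ell$ disjoint copies of $K_{j-1}$.

*Proof.* Let $R_1,\dots,R_\ell$ be the cliques. Let $\mathcal K$ be a family of $\Omega(n^i)$ copies of $K_i$ complete to all of them; when $i=0$, take $\mathcal K=\{\emptyset\}$.

Suppose a vertex outside $\bigcup_a R_a$ is complete to some $R_a$ and to at least an $\varepsilon/(2r)$ fraction of $\mathcal K$. Add it to that $R_a$, and replace $\mathcal K$ by that subfamily. Since $G$ has no $K_h$, this can be repeated at most $\ell h$ times. When it stops, we still have $|\mathcal K|=\Omega(n^i)$.

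Choose $K\in\mathcal K$ uniformly, and then $z\in N(K)$ uniformly. Since $|N(K)|\ge(2j-3)m$, any given vertex is a non-neighbour of $z$ with probability at most $2/(2j-3)-\varepsilon$.

Fix $a$, write $|R_a|=j+x$, and let $X$ count the non-neighbours of $z$ in $R_a$. The stopping rule gives
$$\Pr(X=0)\le\frac{\varepsilon n/(2r)+O(1)}{m}\le\varepsilon.$$
Therefore
$$(x+1)\Pr(X\ge x+2)\le \mathbb EX-1+\varepsilon\le\frac{2x+3}{2j-3}-(j+x-1)\varepsilon\le(x+1)\Big(\frac3{2j-3}-\varepsilon\Big).$$

So $z$ has at least $j-1$ neighbours in $R_a$ with probability at least $\rho_j+\varepsilon$. With probability at least $\varepsilon$, this happens for more than $\rho_j\ell$ indices $a$. That accounts for $\Omega(n^{i+1})$ cliques $K\cup\{z\}$. Apply the pigeonhole principle to $N(z)\cap\bigcup_a R_a$. ∎

Suppose $G$ has $\nu$ disjoint heavy edges. They extend greedily to $\nu$ disjoint copies of $K_r$. Applying the claim $p$ times gives a $p$-rich set containing more than $\pi\nu\ge k-1$ disjoint copies of $K_{r-p}$. Then $H\subseteq G$ by Lemma 6(1), a contradiction.

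Hence at most $2(\nu-1)$ vertices meet all heavy edges. Deleting them leaves a $K_r$-free graph, so Theorem A gives
$$\chi(G)\le2\nu+r-1.$$
This is less than $|H|$ provided $2\nu\le(k-1)(r-p)$. To check this, note that $r-p\ge p+3$ and
$$\frac1\pi\le\prod_{l=p+1}^{2p}\Big(1+\frac3{2l}\Big).$$

* For $p=1$ the product is $7/4$, so $2\nu\le4(k-1)$.
* For $p=2$ it is $33/16$, and $2\lceil33(k-1)/16\rceil\le5(k-1)$ for all $k\ge3$.
* For $p\ge3$ it is at most $2^{3/2}<3$, so $2\nu\le6(k-1)$.

This proves (b). ∎

### Part (c)

Adding any $k$ edges to a large $(r-1)$-partite Turán graph creates $H$. Adding a star inside one part shows that $\chi(H)=r$ and that $H$ has a critical vertex. So Lemma 8 applies. Adding a matching inside one part shows that
$$H\subseteq(kK_2\cup hK_1)\vee K_{r-2}[h].$$

By Lemma 6(1), no $(r-2)$-rich set contains a matching of size $k$. By Lemmas 6(2) and 8(2), $J$ has bounded matching number. Its set $U$ of non-isolated vertices is therefore bounded.

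Let $I$ be one of the sets in Lemma 8(4), and let $\emptyset\ne Y\subseteq I\cap U$. Obtain $Z$ from $V(G)$ by deleting $\lceil m\rceil$ vertices of $I$. Each vertex of $Y$ has $O(1)$ neighbours in $I$, so it has at most $m-\varepsilon n/2$ non-neighbours in $Z$.

Lemma 7, with $b=2$ and $j=r-2$, gives an $(r-2)$-rich set $Y'\subseteq Y$ with $|Y'|>|Y|/2$. Deleting at most $2(k-1)$ vertices makes $Y'$ independent. Thus
$$|Y|-2\alpha(G[Y])\le4k-5.$$
All edges of $G[I]$ lie inside $U$, so Theorem D gives $\chi(G[I])\le4k-3$. Hence $\chi(G)\le(r+1)(4k-3)<|H|$. ∎

## 5. Proof of Theorem 4

An *$x$-random subset* of a finite set $Z$ contains each element independently with probability $x$. Let $\mathcal A$ be an increasing family of subsets of $Z$, and let $f(x)$ be the probability that an $x$-random subset lies in $\mathcal A$.

For $i\in Z$, let $f_i^1(x)$ and $f_i^0(x)$ be this probability conditioned on the presence and the absence of $i$. Both are nondecreasing in $x$. The *influence* of $i$ is $I_i(x)=f_i^1(x)-f_i^0(x)$.

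We use Russo's approximate zero-one law [14] in the following form, which is immediate from Talagrand's inequality [15].

**Theorem E.** Given $0<p_1<p<1$ and $\beta,\Lambda>0$, there is $\eta>0$ such that the following holds for all $Z$, all increasing $\mathcal A$ and all $x\in[p_1,p]$. If $\beta\le f(x)\le1-\beta$ and $I_i(x)<\eta$ for every $i$, then $f'(x)\ge\Lambda$.

**Lemma 9.** Fix $0<p_0<p<1$ and integers $N,M\ge2$, and let $\ell$ be large. For every $N$-colouring of the $\lceil p_0\ell\rceil$-subsets of $[\ell]$, there are a colour $c$ and a set $Z\subseteq[\ell]$ with this property: a $p$-random subset of $Z$ contains a set of colour $c$ with probability greater than $1-1/M$.

*Proof.* Put
$$p_1=\frac{p_0+p}2,\qquad \beta=\min\Big\{\frac1{2N},\frac1M\Big\},\qquad \Lambda=\frac4{p-p_1},$$
and take $\eta$ from Theorem E. Put $\gamma=(p-p_1)/(2T)$, where the integer $T$ is large enough that $\Lambda\gamma\le(1-p)\eta/2$.

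For $Z\subseteq[\ell]$, let $f_c$ and $I_{c,i}$ refer to the family of subsets of $Z$ that contain a set of colour $c$. Start with $Z=[\ell]$. Whenever some colour $c$ and some $i\in Z$ satisfy
$$\int_{p_1}^pI_{c,i}(x)\,dx\ge\eta\gamma/2,$$
delete $i$ from $Z$.

Deleting $i$ lowers each $f_c(x)$ by $xI_{c,i}(x)$. So it lowers the quantity $\sum_c\int_{p_1}^pf_c\in[0,N]$ by at least $p_1\eta\gamma/2$. The process therefore stops after a number of steps bounded independently of $\ell$.

For large $\ell$, a $p_1$-random subset of the final $Z$ has at least $\lceil p_0\ell\rceil$ elements with probability at least $1/2$. So $f_c(p_1)\ge1/(2N)$ for some $c$. Fix this colour and drop it from the notation.

Suppose $f(p)\le1-1/M$. Then $\beta\le f\le1-\beta$ on $[p_1,p]$. We show that $f$ increases by at least $\Lambda\gamma$ on every interval $[x_0,x_0+2\gamma]\subseteq[p_1,p]$.

If all influences are below $\eta$ throughout $[x_0,x_0+\gamma]$, this follows from Theorem E. Otherwise $I_i(x)\ge\eta$ for some $i$ and some $x\in[x_0,x_0+\gamma]$. Since the process has stopped, $I_i(y)<\eta/2$ for some $y\in[x,x+\gamma]$. Then
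$$f_i^0(y)>f_i^1(y)-\eta/2\ge f_i^1(x)-\eta/2\ge f_i^0(x)+\eta/2.$$
Hence
$$f(y)\ge xf_i^1(y)+(1-x)f_i^0(y)\ge f(x)+(1-p)\eta/2\ge f(x)+\Lambda\gamma.$$

Summing over $T$ consecutive intervals gives $f(p)-f(p_1)\ge T\Lambda\gamma=2$, which is impossible. ∎

*Proof of Theorem 4.* We use induction on $N\ge3$. For $N=3$ take $C_5$. A random edge together with the opposite vertex is sparse, and contains each vertex with probability $3/5$.

Suppose $D$ works for $N$. Passing to a component, we may assume $D$ is connected. Subsets of sparse sets are sparse. So, by random deletion, we may assume that the random sparse set contains every vertex with the same probability $p\in(1/2,1)$.

Choose $p_0\in(1/2,p)$, and take $\ell$ from Lemma 9 with $M=|D|$. Let $\mathcal W$ be the family of $\lceil p_0\ell\rceil$-subsets of $[\ell]$. Call a map $\sigma:V(D)\to\mathcal W$ *admissible* if $\{v:i\in\sigma(v)\}$ is sparse for every $i\in[\ell]$.

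Form $D'$ as follows. Take $\mathcal W$ as an independent set. For every admissible $\sigma$, add a disjoint copy $D_\sigma$ of $D$, and join each of its vertices $v_\sigma$ to $\sigma(v)$.

*Chromatic number.* Suppose $D'$ has a proper $N$-colouring. Lemma 9, applied to the colouring of $\mathcal W$, gives $c$ and $Z$. Take independent samples $S_i$, $i\in Z$, of the random sparse set of $D$.

For each $v$, the set $\{i\in Z:v\in S_i\}$ is a $p$-random subset of $Z$. By the union bound, with positive probability each of these $M$ sets contains a set $\sigma(v)$ of colour $c$. This map $\sigma$ is admissible. Colour $c$ is then absent from $D_\sigma$, contradicting $\chi(D)\ge N$. Thus $\chi(D')\ge N+1$.

*No triangles.* A triangle would require an edge $uv$ of $D$ and an admissible $\sigma$ with $\sigma(u)=\sigma(v)$. Some third vertex $w$ of $D$ is adjacent to $u$ or $v$. The sets $\sigma(w)$ and $\sigma(u)$ intersect, since both have more than $\ell/2$ elements. But $\{u,v,w\}$ is not sparse, contradicting admissibility.

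*The random sparse set.* The following sets are sparse in $D'$:
$$X_i=\{v_\sigma:i\in\sigma(v)\}\cup\{A\in\mathcal W:i\notin A\}\quad(i\in[\ell]),\qquad Y_z=\mathcal W\cup\{z\}\quad(z\notin\mathcal W).$$
Indeed, no edge joins the two parts of $X_i$, and $Y_z$ spans just one edge.

Put $\rho=\lceil p_0\ell\rceil/\ell>1/2$ and $n'=|D'|-|\mathcal W|$. With probability $\lambda$ choose a uniformly random $X_i$, and otherwise choose a uniformly random $Y_z$. Vertices outside $\mathcal W$ and inside $\mathcal W$ are chosen with probabilities
$$\lambda\rho+\frac{1-\lambda}{n'}\qquad\text{and}\qquad1-\lambda\rho,$$
respectively. At $\lambda=1/(2\rho)<1$, the first exceeds $1/2$ and the second equals $1/2$. For slightly smaller $\lambda$, both exceed $1/2$. ∎

## 6. Proof of Theorem 2

The next lemma extends the random gadget of [8].

Let $Q$ be a graph, and let $F_x$, $x\in V(Q)$, be nonempty graphs. Form $F$ from their disjoint union by joining $F_x$ completely to $F_y$ whenever $xy\in E(Q)$.

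**Lemma 10.** For every $K$ there is a graph $G_0$ with the following properties. It consists of disjoint copies of the graphs $F_x$, together with exactly one edge, called a *link*, between each copy of $F_x$ and each copy of $F_y$ whenever $xy\in E(Q)$. If $G_0$ has a homomorphism to a graph $L$ with $|L|\le K$, then so does $F$.

*Proof.* Take $M$ copies of each $F_x$, and choose the links independently and uniformly. Put $f=\max_x|F_x|$ and $M'=M/K^f$.

Fix $xy\in E(Q)$, $u\in F_x$ and $v\in F_y$. Fix also families of at least $M'$ copies of $F_x$ and of $F_y$. The probability that no link between these families joins a copy of $u$ to a copy of $v$ is at most $(1-f^{-2})^{M'^2}$. There are $O(4^M)$ such choices. So for large $M$ we can choose the links so that none of these events occurs.

Given a homomorphism $G_0\to L$, at least $M'$ copies of each $F_x$ are mapped in the same way. These maps together form a homomorphism $F\to L$. ∎

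*Proof of Theorem 2.* Let $H=K_1\vee B$, and write $\tau(B)$ for the vertex cover number. Put $q=1$ if $B$ is a forest, and $q=\tau(B)$ otherwise. In both cases:

* $\tau(B)\ge q$;
* $B$ has a component with more than $q$ vertices;
* deleting some $q$ vertices from $H$ leaves a forest.

For the last statement, delete the apex in the first case and a minimum vertex cover of $B$ in the second.

Take $D$ from Theorem 4 with $\chi(D)\ge|H|$. Let $p\in(1/2,1)$ be a lower bound for the vertex probabilities of its random sparse set. We show that
$$\delta_{\rm hom}(H)\ge\frac p{1+p}>\frac13.$$

Given $K$, apply Lemma 10 with $Q=K_2$ and the two graphs $D$ and $K_q$. Add to $G_0$ a complete bipartite graph with parts $A$ and $C$, where $|C|$ is large and $|A|=\lfloor p|C|\rfloor$. Join every copy of $K_q$ completely to $A$.

Assign sparse sets of $D$ to the vertices of $C$, in proportions tending to their probabilities. Join each vertex of $C$ to its assigned set in every copy of $D$. As $|C|\to\infty$, the resulting graph $G$ satisfies
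$$\delta(G)\ge\Big(\frac p{1+p}-o(1)\Big)|G|.$$

We check that $G$ is $H$-free. Put $A$ and the copies of $D$ on one side, and $C$ and the copies of $K_q$ on the other. Every edge within a side lies inside one copy. Two copies are joined by at most one link, so no link lies in a triangle. Apart from isolated vertices, the neighbourhoods in $G$ are therefore as follows.

* The neighbourhood of a vertex of $C$ induces a matching.
* The neighbourhood of a vertex $v$ in a copy of $D$ induces a star forest. Its neighbours in that copy are independent, and by sparseness each neighbour of $v$ in $C$ is adjacent to at most one of them.
* The neighbourhood of a vertex of $A$ induces disjoint copies of $K_q$.
* The neighbourhood of a vertex in a copy of $K_q$ has a vertex cover of size $q-1$.

None of these contains $B$, so $G$ is $H$-free.

Suppose $G$ maps to a graph $L$ with $|L|\le K$. Then so does $D\vee K_q$. Hence $L$ contains $D^*\vee K_q$ for some $D^*$ with $\chi(D^*)\ge|H|$. The graph $D^*$ has a subgraph of minimum degree at least $|H|-1$, so it contains every forest on at most $|H|$ vertices. Thus $H\subseteq L$. Since $p$ does not depend on $K$, the theorem follows. ∎

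**Remark.** For fixed $s$, the conjecture of [8] does hold in the limit $t\to\infty$. For $H=K_{1,s,t}$, Lemmas 6 and 8(2) give $\Delta(J)<\lceil s/\varepsilon\rceil$. So $\chi(G)\le3\lceil s/\varepsilon\rceil$, which is less than $|H|$ for large $t$.

## 7. Proof of Theorem 3

**Lemma 11.** Let $k,d\ge2$ and $j=k-\lfloor k/d\rfloor$. Suppose that $\tau(B)\ge k$, that $B$ has a component with more than $k$ vertices, and that $B\subseteq K_{k-1}\vee(K_k\cup jK_1)$. Then
$$\delta_{\rm hom}(K_1\vee B)\ge\frac d{3d-1}.$$

*Proof.* Given $K$, apply Lemma 10 with $Q=\Gamma_d$ and every $F_x=K_k$. Add a large balanced blow-up of $\Gamma_d$ with classes $A_x$. Join each copy of $F_x$ completely to $A_y$ for every $y\sim x$. The resulting graph $G$ has minimum degree $(d/(3d-1)-o(1))|G|$.

Since $\Gamma_d$ is triangle-free, the neighbourhood of a vertex of $A_x$ has components of order at most $k$. For a vertex in a copy of $K_k$, the other $k-1$ vertices of that copy cover all edges of its neighbourhood. So no neighbourhood contains $B$.

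Suppose $G$ maps to $L$, where $|L|\le K$. By Lemma 10, $L$ has $k$-cliques $C_x$ such that $C_x$ is complete to $U_x=\bigcup_{y\sim x}C_y$.

Order $V(L)$ at random, and select $x$ if the first vertex of $C_x\cup U_x$ lies in $C_x$. The selected vertices are independent in $\Gamma_d$. Taking expectations,
$$\sum_x\frac{k}{k+|U_x|}\le d.$$
So $|U_x|\ge2k-k/d$ for some $x$, and hence $|U_x|\ge k+j$. Since $U_x$ contains a $k$-clique,
$$L\supseteq K_k\vee(K_k\cup jK_1)\supseteq K_1\vee B.\qquad∎$$

*Proof of Theorem 3(a).* Let $B=K_{1,k}\cup(k-1)K_2$ and $H=K_1\vee B$, so $|H|=3k$.

For the lower bound, apply Lemma 11 with $d=k+1$, so that $j=k$. To embed $B$ in $K_{k-1}\vee(K_k\cup kK_1)$, centre the star in $K_{k-1}$ and use $kK_1$ for its leaves. The remaining $2k-2$ vertices form a clique, which contains the matching.

For the upper bound, let $G$ be a large $H$-free graph with $\delta(G)\ge(\frac{k+1}{3k+2}+\varepsilon)n$. Apply Lemma 8 with $r=3$. The proof of (2) did not use conditions (i)–(iii), so $\Delta(J)\le k-1$. Since $\delta(G^+)>\frac{k+1}{3k+2}n$, Lemma 5(1) gives $d(Q)\le k$. By Lemmas 8(3) and 5(3),
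$$\chi(G)\le\chi_k(Q)\le3k-1<|H|.\qquad∎$$

*Proof of Theorem 3(b).* Put $k=\lfloor|B|/2\rfloor=\tau(B)$ and $H=K_1\vee B$.

For the lower bound, apply Lemma 11 with $d=2$, so that $j=\lceil k/2\rceil$. The graph $K_{k-1}\vee(K_k\cup K_1)$ contains $P_{2k}$ for $k\ge2$, and $C_{2k}$ for $k\ge3$. The graph $K_{k-1}\vee(K_k\cup2K_1)$ contains $P_{2k+1}$ for $k\ge3$.

For the upper bound, let $G$ be a large $H$-free graph with $\delta(G)\ge(2/5+\varepsilon)n$. By Lemmas 8 and 5(1), $G^+$ is complete bipartite, with both parts smaller than $3n/5$. Each vertex has at least $(2/5+\varepsilon)n-O(1)$ neighbours in $G$ in the opposite part. So any three vertices in the same part have at least $\varepsilon n$ common neighbours.

Suppose $v$ has $k$ neighbours $u_1,\dots,u_k$ in its own part. Alternating these with suitable vertices of the opposite part gives both $C_{2k}$ and $P_{2k+1}$ inside $N(v)$. Then $H\subseteq G$, a contradiction. Each part is therefore $k$-colourable, and $\chi(G)\le2k<|H|$. ∎

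## 8. What remains open

We have not classified all graphs of threshold $\theta_r$. For the graphs in Theorem 1(a), we do not know whether $r\ge11$ can be replaced by $r\ge4$. By Theorem 3(a), it cannot be replaced by $r\ge3$. The exact value of $\delta_{\rm hom}(K_{1,s,t})$ for $s\ge2$ and $t\ge2s-1$ also remains open.
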